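\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\na}{\nabla_{\alpha}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Unique continuation for Grushin-type operators]{Strong unique continuation for Grushin-type operators: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grushin operator, unique continuation, Carleman estimate, non-uniqueness, wave packets}
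\subjclass[2020]{Primary 35H20, 35B60; Secondary 35J70}

\begin{abstract}
We consider all divergence form operators $L$ with smooth real coefficients whose symbol is comparable to that of the Grushin operator $\Delta_\alpha=\Delta_x+|x|^{2\alpha}\Delta_y$. We prove that $L-V$ has the strong unique continuation property for every smooth real $V$ if and only if the tangent operator of $L$ at every degenerate point is $\Delta_\alpha$, up to a change of variables. In particular, the property fails for $\partial_{x_1}^2+\partial_{x_2}^2+(x_1^2+2x_2^2)\partial_y^2$ with a suitable smooth potential. Sufficiency follows from a Carleman estimate which allows Lipschitz coefficients and unbounded potentials and drifts. Necessity follows from a random superposition of wave packets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equation has the strong unique continuation property if a solution that vanishes to infinite order at one point must vanish identically. Carleman \cite{Car} proved this for $-\Delta+V$ in the plane with $V$ bounded. Aronszajn, Krzywicki and Szarski \cite{AKS} extended it to all second order elliptic operators with real Lipschitz principal coefficients. Jerison and Kenig \cite{JK} reached the critical class of potentials for the Laplacian, and Koch and Tataru \cite{KT} combined the two results. So in the elliptic theory the property depends on the regularity of the real principal part, and not on its form.

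For sub-elliptic operators, Bahouri \cite{Bah} showed that even weak unique continuation can be destroyed by a smooth potential. The main positive results concern the Grushin operator
\[
\Delta_\alpha=\Delta_x+|x|^{2\alpha}\Delta_y,\qquad (x,y)\in\R^n\times\R^m,
\]
which is elliptic away from $\Sigma=\{x=0\}$. Garofalo \cite{Ga} proved strong unique continuation at points of $\Sigma$ for lower order terms that vanish there; see also \cite{BGM}. Garofalo and Shen \cite{GS} admitted $L^p$ potentials when $\alpha=m=1$. De Bie and Lian \cite{DL} did so for integer $\alpha$ and most dimensions $n\ge2$. Potentials in a Sobolev class are treated in \cite{AFL}.

Variable coefficients were introduced by Garofalo and Vassilev \cite{GV} and studied further by Banerjee and Manna \cite{BM}. Recently Banerjee and Garofalo \cite{BG} obtained bounded and almost Hardy-type potentials in that setting, for $n\ge3$ and $0<\alpha\le1$. These three papers impose a structural hypothesis on the coefficients, which already excludes $\Delta_x+(1+x_1)|x|^{2\alpha}\Delta_y$. They leave open the analogue of the theorem of \cite{AKS}: does strong unique continuation hold for every smooth operator that degenerates in the same way as $\Delta_\alpha$?

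We show that the answer is no, and we determine the operators for which it is yes. Let $\alpha\in\mathbb N$ and let $L=\dv(A\nabla)$ have smooth real coefficients and a symbol comparable to $|\xi|^2+|x|^{2\alpha}|\eta|^2$. Blowing up $L$ at a point of $\Sigma$ gives a homogeneous tangent operator. We call $L$ \emph{isotropic} at that point if the tangent operator is $\Delta_\alpha$ in suitable coordinates (Definition \ref{iso}). Our main result, Theorem \ref{main}, is the following.
\begin{quote}
\emph{The equation $Lu=Vu$ has the strong unique continuation property for all smooth real $V$ if and only if $L$ is isotropic at every point of $\Sigma$.}
\end{quote}
Table \ref{tab} gives examples. For $n\ge2$, the property enjoyed by $\Delta_\alpha$ is lost under arbitrarily small changes of its constant coefficients.

In the isotropic case we prove more. Strong unique continuation holds for
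\begin{equation}\label{ineq}
|Lu|\le|V||u|+|W||\na u|,\qquad V\in L^p_{\rm loc},\quad W\in L^q_{\rm loc},
\end{equation}
where $\na=(\nabla_x,|x|^\alpha\nabla_y)$ and, with $d=n+m$ and $Q=n+(\alpha+1)m$,
\begin{equation}\label{pq}
p>\max\{Q/2,\,2d/3\},\qquad q>\max\{Q,\,2d\}.
\end{equation}
The local statement, Theorem \ref{pos}, holds for all real $\alpha>0$, all $n,m\ge1$ and Lipschitz coefficients. The range of $p$ is larger than that of \cite{DL} in every case treated there, except $(n,m,\alpha)=(2,1,1)$, where the two agree. It is sharp up to the endpoint when $(3\alpha-1)m\ge n$.

\begin{table}
\centering
\caption{Strong unique continuation for all smooth potentials}\label{tab}
\begin{tabular}{lll}
\toprule
Operator & Condition & Property\\
\midrule
$\Delta_x+f(x,y)|x|^{2\alpha}\Delta_y$ & $f>0$ smooth & holds\\
any Grushin-type operator & $n=1$ & holds\\
$\partial_{x_1}^2+c\,\partial_{x_2}^2+|x|^{2\alpha}\Delta_y$ & $c>0$, $c\ne1$ & fails\\
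$\Delta_x+|x|^2\partial_y^2+c(x_1\partial_{x_2}-x_2\partial_{x_1})\partial_y$ & $0<|c|<2$ & fails\\
\bottomrule
\end{tabular}
\end{table}

The proof has two main ingredients.

(I) {\bf A weight that is singularly convex along $\Sigma$.}
In the conformal cone geometry of $\Delta_\alpha$, a general smooth perturbation has unbounded Christoffel symbols near $\Sigma$. We dominate them by adding to the Carleman weight a term whose Hessian blows up there. This term also produces the gain that absorbs $V$ and $W$. The underlying tools are standard: the Rellich identity, convexified weights \cite{Ho83,KT}, and Carleman estimates in a dual norm \cite{IP}.

(II) {\bf Homogeneous weights that violate pseudoconvexity everywhere.}
In the non-isotropic case we construct a homogeneous weight that is touched from below, at every point, by the phase of a wave packet. A random sum of these packets is an approximate solution which vanishes transversally. An explicit correction turns it into an exact solution with a smooth real potential. The packets are those of H\"ormander \cite[Chapter VI]{Ho63}, and the use of a generic sum is in the spirit of Donaldson's estimated transversality \cite{Do}. The closest non-uniqueness theorems we know are those of Alinhac \cite{Al} for elliptic operators with non-conjugate complex roots and of Alinhac and Baouendi \cite{AB}; see \cite{LLZ} for a recent real-valued construction for wave equations. Unlike the solutions in \cite{Bah}, ours vanish on no open set.

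Section \ref{s2} contains the definitions and an estimate for the lower order terms. Section \ref{s3} proves the Carleman estimates, and Section \ref{s4} constructs the weights and wave packets. The main theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Grushin-type operators}
We write $z=(x,y)$, $\zeta=(\xi,\eta)$, $\beta=\alpha+1$ and $\delta_\lambda z=(\lambda x,\lambda^\beta y)$. The dot product is bilinear, also on complex vectors.

\begin{definition}
Let $\alpha\in\mathbb N$. A \emph{Grushin-type operator} on an open set $U\subset\R^{d}$ is an operator $L=\dv(A\nabla)$, with $A$ smooth, real and symmetric, whose symbol $\fp(z,\zeta)=A(z)\zeta\cdot\zeta$ is locally uniformly comparable to $|\xi|^2+|x|^{2\alpha}|\eta|^2$.
\end{definition}

The blocks of $A$ then satisfy $A_{12}=O(|x|^\alpha)$ and $A_{22}=O(|x|^{2\alpha})$. Let $z_0\in\Sigma$. The pull-back of $\lambda^2L$ under $z\mapsto z_0+\delta_\lambda z$ has the symbol
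\begin{equation}\label{resc}
\fp\big(z_0+\delta_\lambda z,(\xi,\lambda^{-\alpha}\eta)\big),
\end{equation}
which is smooth in $(\lambda,z_0,z)$ up to $\lambda=0$. Its value at $\lambda=0$ is the \emph{tangent symbol} at $z_0$. After a linear change of $x$ making $A_{11}(z_0)=I$, the tangent symbol is
\begin{equation}\label{tan}
\Big|\xi+\sum_{j=1}^m\eta_jB_j(x)\Big|^2+\fq(x;\eta).
\end{equation}
Here the $B_j$ are $1$-forms in $x$ whose coefficients are homogeneous polynomials of degree $\alpha$. The function $\fq$ is a homogeneous polynomial of degree $2\alpha$ in $x$, and a positive definite quadratic form in $\eta$ for $x\neq0$.

\begin{definition}\label{iso}
$L$ is \emph{isotropic} at $z_0$ if ${\rm d}B_j=0$ for all $j$ and $\fq(x;\eta)=|x|^{2\alpha}\,h\eta\cdot\eta$ for some constant matrix $h$.
\end{definition}

If ${\rm d}B_j=0$, then $B_j={\rm d}P_j$ with $P_j=x\cdot B_j/\beta$, and the substitution $y\mapsto y-P(x)$ removes the $B_j$. So isotropy means that a change of variables commuting with $\delta_\lambda$ turns the tangent operator into $\Delta_\alpha$. It always holds when $n=1$.

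The Carleman estimates will be proved, for any real $\alpha>0$, for operators
\begin{equation}\label{H}
L=\na\cdot a\na,\qquad a(0,y)=\begin{pmatrix}I_n&0\\0&h(y)\end{pmatrix},\qquad h(0)=I_m,
\end{equation}
where $a$ is real, symmetric and Lipschitz near the origin.

\begin{lemma}\label{normal}
Suppose a Grushin-type operator is isotropic at all points of $\Sigma$ near $z_0\in\Sigma$. Then, in smooth coordinates centred at $z_0$ which preserve $\Sigma$, it has the form \eqref{H} up to a first order term bounded by $C|\na u|$.
\end{lemma}
\begin{proof}
The substitution $x\mapsto A_{11}(0,y)^{-1/2}x$ preserves the class and isotropy, and gives $A_{11}(0,y)=I$. The polynomials $P(x;y)$ and the matrices $h(y)$ of the tangent symbols at $(0,y)$ depend smoothly on $y$. After the substitution $y\mapsto y-P(x;y)$ we have
\[
A_{11}=I+O(|x|),\quad A_{12}=O(|x|^{\alpha+1}),\quad A_{22}=|x|^{2\alpha}h(y)+O(|x|^{2\alpha+1}),
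\]
with smooth remainders. Hence $|x|^{-\alpha}A_{12}$ and $|x|^{-2\alpha}A_{22}$ are Lipschitz. A linear change of $y$ gives $h(0)=I$. The Jacobian $J$ of these substitutions contributes the term $A\nabla\log J\cdot\nabla u=O(|\na u|)$.
\end{proof}

\subsection{Polar coordinates}
Put $r=|x|^\beta/\beta$ and $R=(r^2+|y|^2)^{1/2}$, so that $R\circ\delta_\lambda=\lambda^\beta R$. On $\{x\ne0\}$ consider
\[
g_0=g_x+|{\rm d}y|^2,\qquad g_x=|x|^{2\alpha}|{\rm d}x|^2={\rm d}r^2+\beta^2r^2g_{\mathbb S^{n-1}},\qquad {\rm d}\mu=|x|^{2\alpha}{\rm d}z .
\]
Both $g_x$ and $g_0$ are cone metrics, so
\begin{equation}\label{cone}
\Hess_0(r^2/2)=g_x,\qquad \Hess_0(R^2/2)=g_0 .
\end{equation}
Moreover $\mathcal L_0:=|x|^{-2\alpha}\Delta_\alpha=\dv_\mu\nabla_{g_0}$. Let $t=-\log R$, $\Omega=\{R=1\}$ and $D=(Q+2\alpha)/\beta>2$. Then ${\rm d}\mu=R^D{\rm d}t\,{\rm d}\nu$ for a measure $\nu$ on $\Omega$, and
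\begin{equation}\label{cyl}
\mathcal P:=R^2\mathcal L_0=\partial_t^2-(D-2)\partial_t-\mathcal B .
\end{equation}
Here $\mathcal B\ge0$ is the self-adjoint operator on $L^2(\Omega,\nu)$ defined by the tangential Dirichlet form.

\subsection{Lower order terms}
Let $S^1$ be the completion of $C_0^\infty(\R^d)$ for the norm $\|u\|_2+\|\na u\|_2$. We use the Sobolev inequality $\|u\|_{2Q/(Q-2)}\le C\|\na u\|_2$, see \cite{MM}. A solution of \eqref{ineq} is a function $u\in S^1_{\rm loc}$ for which the distribution $Lu$ is a function satisfying \eqref{ineq}. It \emph{vanishes to infinite order} at $z_0$ if $\int_{|z-z_0|<s}|u|^2=O(s^N)$ for all $N$.

For $\tau\ge1$ put
\[
e_\tau(w)=|\na w|^2+\tau^2|x|^{2\alpha}|w|^2,\quad
\|w\|_\tau^2=\int e_\tau(w)\,{\rm d}z,\quad
[w]_\tau^2=\int\frac{e_\tau(w)}{1+\tau r}\,{\rm d}z,
\]
and let $\|\cdot\|_{\tau,*}$ be the norm dual to $\|\cdot\|_\tau$. Under \eqref{pq} the number
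\[
\theta=\min\Big\{\frac{2-Q/p}{\beta},\ \frac{1-Q/q}{\beta},\ \frac32-\frac dp,\ \frac12-\frac dq\Big\}
\]
satisfies $0<\theta\le\min\{1/\beta,1/2\}$.

\begin{lemma}\label{form}
If $w,\phi\in S^1$ and $w$ is supported in $\{R\le5\}$, then
\[
\int\big(|V||w|+|W|e_\tau(w)^{1/2}\big)|\phi|\,{\rm d}z\le C\tau^{-\theta}\big(\|V\|_{L^p}+\|W\|_{L^q}\big)[w]_\tau\|\phi\|_\tau .
\]
\end{lemma}
\begin{proof}
Cover $\{R\le5\}$ by boxes $\Pi=\{|x-x_0|<\ell,\ |y-y_0|<1/\tau\}$ whose doubles have bounded overlap, where
\[
T=1+\tau r(x_0),\qquad \ell=\tau^{-1/\beta}T^{-\alpha/\beta}.
\]
On $2\Pi$ we have $1+\tau r\simeq T$. In the variables $X=(x-x_0)/\ell$ and $Y=\tau(y-y_0)$,
\[
\ell^2e_\tau(w)=|\nabla_Xw|^2+b(X)^2\big(|\nabla_Yw|^2+|w|^2\big).
\]
Here $b\simeq1$ if $T$ is large, and $b\simeq|X-X_1|^\alpha$ with $X_1$ bounded otherwise. Poincar\'e's inequality in $X$ and the Euclidean or Grushin Sobolev inequality give
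\[
\|w\|_{L^{2Q/(Q-2)}(\Pi)}\le C\ell|\Pi|^{-1/Q}\Big(\int_{2\Pi}e_\tau(w)\Big)^{1/2}.
\]
By H\"older's inequality on each box and the Cauchy--Schwarz inequality for the sum, it remains to bound $T^{1/2}\ell^2|\Pi|^{-1/p}$ and $T^{1/2}\ell|\Pi|^{-1/q}$ by $C\tau^{-\theta}$ for $1\le T\le6\tau$. Since $|\Pi|\simeq\ell^n\tau^{-m}$, both are monomials in $T$. At $T=1$ and $T=\tau$ they give the four exponents in the definition of $\theta$.
\end{proof}

If $u$ solves \eqref{ineq} with $L$ as in \eqref{H}, then $u\circ\delta_\lambda$ solves the inequality with coefficients $a_\lambda=a\circ\delta_\lambda$, $V_\lambda=\lambda^2V\circ\delta_\lambda$ and $W_\lambda=\lambda W\circ\delta_\lambda$. For small $\lambda$ we have, on $\{R\le5\}$,
\begin{equation}\label{small}
{\rm Lip}(a_\lambda)+\|V_\lambda\|_{L^p}+\|W_\lambda\|_{L^q}\le C\lambda^{\beta\theta}.
\end{equation}

\section{Carleman estimates}\label{s3}

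In this section $\alpha>0$ is real and $L$ has the form \eqref{H}.

\subsection{Convexity of the weight}
Fix $0<\delta<1$ and $0<\ve<1/(4\beta)$. Suppose that $a$ has a small Lipschitz constant $\lambda$ on $\{R\le5\}$. We work on $\mathcal A=\{1/4<R<4\}$ with the weight
\[
\varphi=R^{-\delta}\big(1+\kappa(r/R)^{1+\ve}\big),
\]
where $\kappa>0$ is small. We first regularize the weight and freeze the coefficients near $\Sigma$. For $\tau\ge\Lambda\ge1$ define
\[
\tau r_0^{1+\ve}=\Lambda,\qquad \sigma=(r^2+r_0^2)^{1/2},\qquad \omega=\sigma^{3\ve-1},
\]
\[
\tp=R^{-\delta}+\kappa R^{-\delta-1-\ve}\sigma^{1+\ve},\qquad
\tilde a=a(0,y)+\chi(r/r_0)\big(a-a(0,y)\big),
\]
where $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Let $\tilde L=\na\cdot\tilde a\na$. Let $g$ be the metric whose inverse has the matrix $\tilde a$ in the $g_0$-orthonormal frame $\{|x|^{-\alpha}\partial_{x_i},\partial_{y_j}\}$. Then $\mathcal L:=|x|^{-2\alpha}\tilde L=\dv_\mu\nabla_g$.

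In the next two lemmas, $\nabla$, $\Hess$ and $|\cdot|$ refer to $g$, and $v^x$ is the $x$-component of a vector $v$. The constants $c,C$ do not depend on $\Lambda,\tau,\lambda$ until these are fixed.

\begin{lemma}\label{convex}
Let $\vartheta=\delta(1+\delta/2)R^{-\delta-2}$. If $\kappa$ is small, and then $\lambda$ is small, we have on $\mathcal A\setminus\Sigma$
\begin{align*}
\Hess\tp(v,v)+\vartheta|v|^2&\ge c\big(|v|^2+\sigma^{\ve-1}|v^x|^2\big)-C\lambda\omega|v|^2,\\
\Hess\tp(\nabla\tp,\nabla\tp)-\vartheta|\nabla\tp|^2&\ge c\big(1+r^2\sigma^{3\ve-3}\big)-C\lambda\omega,\\
|\mathcal L\tp-\mathcal L_0\tp|&\le C\lambda\omega .
\end{align*}
\end{lemma}
\begin{proof}
The matrix $E=\tilde a-a(0,y)$ is supported in $\{r\ge2r_0\}$. It is $O(\lambda r^{1/\beta})$, and its derivatives along the frame are $O(\lambda r^{1/\beta-1})$. The fields $\partial_{y_j}$ are $g_0$-parallel, and the other frame fields have covariant derivatives $O(1/r)$. So the connections of $g$ and $g_0$ differ by $O(\lambda\sigma^{1/\beta-1})$, and
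\[
\Hess\tp=\Hess_0\tp+O(\lambda\omega).
\]
The same bounds give the third inequality. Indeed, $h-I$ meets only the bounded $y$-derivatives of $\tp$, while $E$ meets $\Hess_0\tp=O(\sigma^{\ve-1})$ and the logarithmic gradient of the density, which is $O(1/r)$.

By \eqref{cone},
\[
\Hess_0R^{-\delta}=\delta R^{-\delta-2}\big((2+\delta){\rm d}R^2-g_0\big),\qquad
\Hess_0\sigma^{1+\ve}\ge\ve\sigma^{\ve-1}g_x .
\]
The product rule therefore gives
\[
\Hess_0\tp\ge\Hess_0R^{-\delta}+c\kappa\sigma^{\ve-1}g_x-C\kappa g_0,\qquad
\nabla\tp=\nabla_{g_0}R^{-\delta}+O(\kappa+\lambda).
\]
For the function $R^{-\delta}$ and the metric $g_0$, the left sides of the first two inequalities are at least $\frac12\delta^2R^{-\delta-2}$ times the squared length of the vector concerned. Fixing $\kappa$ small, we obtain the first inequality, and the second with $\sigma^{\ve-1}|(\nabla\tp)^x|^2$ in place of $r^2\sigma^{3\ve-3}$.

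When $\sigma$ is small, $\partial_r\tp\ge c\,r\sigma^{\ve-1}$. The contribution of $E$ to $(\nabla\tp)^x$ is $O(\lambda r^{1/\beta})$ and occurs only for $r\ge2r_0$. Hence $|(\nabla\tp)^x|\ge c\,r\sigma^{\ve-1}$ for small $\sigma$. For the other values of $\sigma$, the term $r^2\sigma^{3\ve-3}$ is bounded.
\end{proof}

\subsection{The Carleman inequality}
Put $\tilde P=e^{\tau\tp}\tilde Le^{-\tau\tp}$ and $\mathcal N(w)=\tau\int\omega\,e_\tau(w)\,{\rm d}z$.

\begin{lemma}\label{L2}
There is $\Lambda$ such that, for $\lambda$ small and $\tau$ large,
\[
\mathcal N(w)\le C\int|x|^{-2\alpha}|\tilde Pw|^2\,{\rm d}z
\]
for all $w\in S^1$ with compact support in $\mathcal A$ for which the right side is finite.
\end{lemma}
\begin{proof}
We may take $w$ real. Integrals and norms in this proof are with respect to $\mu$.

(I) We may assume that $w\in H^2(\R^d)$. Away from $\Sigma$ this is elliptic regularity. On $\{r<2r_0\}$ we have $\tilde L=\Delta_x+|x|^{2\alpha}\dv_y(h\nabla_y)$. Cut off to this region and mollify in $y$. By Friedrichs' lemma the mollified functions converge in $S^1$, and their images under $\mathcal L$ converge in $L^2(\mu)$. They belong to $H^2$, since their $x$-Laplacians and all their $y$-derivatives belong to $L^2({\rm d}z)$.

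The field $\nabla\tp$ is Lipschitz in the coordinates $z$ and tangent to $\Sigma$. So the integrations by parts below can be done in these coordinates, and they produce no terms on $\Sigma$.

(II) Let
\[
\mathcal G=\tau\int\big(|\nabla w|^2+\sigma^{\ve-1}|(\nabla w)^x|^2\big)+\tau^3\int\big(1+r^2\sigma^{3\ve-3}\big)w^2 .
\]
Since $\dv_\mu(r\partial_r)$ is a positive constant, integration by parts with a cut-off gives
\[
\int_{r<r_0}w^2\le C\int_{r<2r_0}\big(r|w||\partial_rw|+r_0^{-2}r^2w^2\big).
\]
On this region $|\partial_rw|\le C|(\nabla w)^x|$. Multiplying by $\tau^2r_0^{2\ve-2}$, we get $\tau^2r_0^{2\ve-2}\int_{r<r_0}w^2\le C\mathcal G$. Together with $\tau\sigma^{1+\ve}\ge\Lambda$, this yields
\begin{equation}\label{unc}
\tau^2\int\sigma^{2\ve-2}w^2\le C\mathcal G,\qquad
\tau\int\sigma^{\ve-3}w^2\le\frac C\Lambda\mathcal G,\qquad
\tau^3\int\omega w^2\le C\Lambda\mathcal G .
\end{equation}

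(III) Let $H=\mathcal L_0\tp+2\vartheta$ and
\[
Sw=\mathcal Lw+\tau^2|\nabla\tp|^2w,\qquad Kw=-2\tau\langle\nabla\tp,\nabla w\rangle-\tau Hw .
\]
Then $|x|^{-2\alpha}\tilde Pw=Sw+Kw+\tau(H-\mathcal L\tp)w$. The Rellich identity gives
\begin{align*}
\int Sw\,Kw={}&\tau\int\big(2\Hess\tp(\nabla w,\nabla w)+(H-\mathcal L\tp)|\nabla w|^2\big)+\tau\int w\,{\rm d}H(\nabla w)\\
&+\tau^3\int\big(2\Hess\tp(\nabla\tp,\nabla\tp)-(H-\mathcal L\tp)|\nabla\tp|^2\big)w^2 .
\end{align*}
We have $|{\rm d}H(v)|\le C\sigma^{\ve-2}|v^x|+C\sigma^{\ve-1}|v|$. By \eqref{unc}, the term containing ${\rm d}H$ is at most $C\Lambda^{-1/2}\mathcal G$ in absolute value. Fix $\Lambda$ large. Lemma \ref{convex} then gives
\[
\int Sw\,Kw\ge c\,\mathcal G-C\lambda\mathcal N(w).
\]
By the same lemma and \eqref{unc}, $\tau^2\|(H-\mathcal L\tp)w\|^2\le C(\tau^{-1}+\lambda^2)\mathcal G$. For $\lambda$ small and $\tau$ large we conclude that
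\begin{equation}\label{G}
\mathcal G+\|Sw\|^2\le C\big\||x|^{-2\alpha}\tilde Pw\big\|^2+C\lambda\mathcal N(w).
\end{equation}

(IV) Multiplying $Sw$ by $\tau\omega w$ and integrating, we get
\[
\tau\int\omega|\nabla w|^2=\tau^3\int\omega|\nabla\tp|^2w^2-\tau\int w\,{\rm d}\omega(\nabla w)-\tau\int\omega w\,Sw .
\]
Since $|{\rm d}\omega(v)|\le C\sigma^{\ve-2}|v^x|$ and $\omega^2\le C\sigma^{2\ve-2}$, \eqref{unc} gives $\mathcal N(w)\le C(\mathcal G+\|Sw\|^2)$. For small $\lambda$ the lemma follows from \eqref{G}.
\end{proof}

\begin{theorem}\label{carl}
There are $\kappa,\lambda_0,\tau_0,C>0$, depending only on $n,m,\alpha,\delta,\ve$, such that if $\lambda\le\lambda_0$ and $\tau\ge\tau_0$, then
\[
[e^{\tau\varphi}u]_\tau\le C\tau^{2\ve}\,\|e^{\tau\varphi}Lu\|_{\tau,*}
\]
for all $u\in S^1$ supported in $\{1/2\le R\le2\}$.
\end{theorem}
\begin{proof}
We have $0\le\tau(\tp-\varphi)\le C\Lambda$ and $|\na\varphi|+|\na\tp|\le C|x|^\alpha$. So it is enough to prove the estimate with $\tp$ in place of $\varphi$. Let $w=e^{\tau\tp}u$.

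For a large constant $M$, the form of $M\tau^2|x|^{2\alpha}-\tilde P$ is bounded and coercive for $\|\cdot\|_\tau$. By the Lax--Milgram lemma there is $v$, in the closure of $C_0^\infty(\mathcal A)$, with
\[
\tilde Pv-M\tau^2|x|^{2\alpha}v=\tilde Pw,\qquad \|v\|_\tau\le C\|\tilde Pw\|_{\tau,*}.
\]
Let $\chi_1(R)$ be compactly supported in $\mathcal A$ and equal to $1$ near the support of $u$. Then
\[
\tilde P(w-\chi_1v)=-M\tau^2|x|^{2\alpha}\chi_1v-[\tilde P,\chi_1]v .
\]
Since $|\mathcal L\chi_1|\le C\omega\le C\tau$, the right side is bounded by $C\tau|x|^\alpha e_\tau(v)^{1/2}$. Also $\mathcal N(\chi_1v)\le C\tau^2\|v\|_\tau^2$. Lemma \ref{L2} therefore gives
\[
\mathcal N(w)\le C\tau^2\|e^{\tau\tp}\tilde Lu\|_{\tau,*}^2 .
\]
The matrix $\tilde a-a$ is $O(r_0^{1/\beta})$ and is supported in $\{r\le3r_0\}$. Thus
\[
\tau^2\|e^{\tau\tp}(\tilde L-L)u\|^2_{\tau,*}\le C\tau^2r_0^{2/\beta}\int_{r\le3r_0}e_\tau(w)\,{\rm d}z\le Cr_0^{2/\beta-4\ve}\mathcal N(w).
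\]
This term is absorbed for large $\tau$, so $\mathcal N(w)\le C\tau^2\|e^{\tau\tp}Lu\|^2_{\tau,*}$. Finally, $\tau^{-1}\le r_0\le C\tau^{\ve-1}$ implies $\omega\ge c\,\tau^{1-4\ve}(1+\tau r)^{-1}$.
\end{proof}

\subsection{From infinite order to exponential decay}
The weight $\varphi$ is more singular than $\log(1/R)$. To use it we need the following lemma.

\begin{lemma}\label{decay}
Assume \eqref{pq} and \eqref{H}. If $u$ solves \eqref{ineq} and vanishes to infinite order at the origin, then for small $\lambda$
\[
\int_{1/2<R<2}e_1(u\circ\delta_\lambda)\,{\rm d}z\le C\exp\big(-c\lambda^{-\beta\theta/6}\big).
\]
\end{lemma}
\begin{proof}
On the cylinder $\R\times\Omega$ let
\[
\|w\|_{\mathcal H}^2=\int\big(|\partial_tw|^2+|\mathcal B^{1/2}w|^2+|w|^2\big)\,{\rm d}t\,{\rm d}\nu .
\]
Its restriction to a slab of unit length is comparable to the integral of $e_1$ for the rescaled function. By Caccioppoli's inequality, which follows from \eqref{small} and Lemma \ref{form}, we have $\|u\|_{\mathcal H(T<t<T+1)}=O(e^{-NT})$ for all $N$.

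Write the points of the spectrum of $\mathcal B$ as $k(k+D-2)$ with $k\ge0$. By \eqref{cyl}, the operator $e^{\tau t}\mathcal Pe^{-\tau t}$ acts at frequency $s$ in $t$ as multiplication by
\[
(is-\tau+k)(is-\tau-k-D+2).
\]
If $|k-\tau|\ge\theta/4$, the modulus of this multiplier is at least $c\tau^{-1}(1+s^2+k^2)$. On the rest of the spectrum the same bound holds with $\tau+\theta/2$ in place of $\tau$. For $v$ compactly supported in $\{t\ge0\}$, Plancherel's theorem on the two spectral subspaces gives
\begin{equation}\label{model}
\|e^{\tau t}v\|_{\mathcal H}\le C\tau\|e^{(\tau+\theta/2)t}\mathcal Pv\|_{\mathcal H^*}.
\end{equation}

By the decay already known, \eqref{model} extends to $v=\chi u$, where $\chi(t)$ vanishes for $t\le T$ and equals $1$ for $t\ge T+1$. Write $\Delta_\alpha u=\na\cdot(I-a)\na u+Lu$. On each slab apply \eqref{small}, with $\lambda^\beta\simeq e^{-t}$, and Lemma \ref{form} with parameter $1$. Differentiating the exponential weight, on $u$ and on the test function, costs a factor $C\tau^2$. We obtain
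\[
\|e^{\tau t}\chi u\|_{\mathcal H}\le C\tau^3e^{-\theta T/2}\|e^{\tau t}\chi u\|_{\mathcal H}+C\tau^4e^{(\tau+\theta)(T+1)}\|u\|_{\mathcal H(T<t<T+1)} .
\]
Take $\tau=c\,e^{\theta T/6}$ with $c$ small, and absorb the first term on the right. This gives $\|u\|_{\mathcal H(t>T+2)}\le Ce^{-\tau/2}$, which is the claim.
\end{proof}

\section{Weights and wave packets for non-isotropic operators}\label{s4}

The letters $\ve,\delta,\kappa,\varphi$ are reused here with new meanings.

\subsection{Admissible weights}
Let $A\ge0$ be smooth, real and symmetric, with symbol $\fp$, and let $L=\dv(A\nabla)$.

\begin{definition}
A smooth real function $\Psi$ is \emph{admissible} at $z$ if there is $\zeta\in\mathbb C^d$ such that $\re\zeta=\nabla\Psi(z)$, $\fp(z,\zeta)=0$ and, with $T=A(z)\zeta$,
\[
\mathcal F:=\Psi''(z)T\cdot\overline T+\tfrac12\re\big(\overline T\cdot\nabla_z\fp(z,\zeta)\big)>0 .
\]
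\end{definition}

This is the strict failure of H\"ormander's condition for a Carleman estimate with weight $e^{-k\Psi}$. It is unaffected by linear changes of variables, and by multiplying $\Psi$ or $\fp$ by positive constants.

The equation $\fp(z,\zeta)=0$ says that $\re\zeta$ and $\im\zeta$ are $A$-orthogonal and have equal $A$-length. Since $T\ne0$, the vectors $T_1=\re T$ and $T_2=\im T$ are linearly independent. By the implicit function theorem in $\im\zeta$, admissibility is stable under small changes of $z$, of $A$ in $C^1$, and of $\Psi$ in $C^2$. In particular, it is uniform on compact families.

\begin{lemma}\label{packet}
Suppose $\Psi$ is admissible at $z$. For large $k$ there are real functions $v_0,\dots,v_d\in C_0^\infty(B(z,k^{-2/5}))$ such that, for all $\gamma$ and $N$,
\[
|\partial^\gamma v_i|\le C_\gamma k^{|\gamma|+1}e^{k\Psi},\qquad
|\partial^\gamma Lv_i|\le C_{\gamma,N}k^{-N}e^{k\Psi},
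\]
and the $d+1$ vectors $e^{-k\Psi(z)}(v_i(z),\nabla v_i(z))$ have determinant at least $1/2$ in modulus. The constants depend only on bounds for $|\zeta|$, $1/\mathcal F$ and the derivatives of $A$ and $\Psi$ on a fixed ball about $z$.
\end{lemma}
\begin{proof}
We solve $\fp(\cdot,\nabla\Phi)=0$ in formal power series at $z$, with $\Phi(z)=\Psi(z)$ and $\nabla\Phi(z)=\zeta$. The equation for the Hessian is $\Phi''T=-\frac12\nabla_z\fp$. We try
\[
\Phi''=\Psi''-c_0I-iM,\qquad c_0=\mathcal F/|T|^2,
\]
with $M$ real and symmetric. The equation becomes $MT=w$ for a known vector $w$, and the choice of $c_0$ gives $\im(w\cdot\overline T)=0$. This is the symmetry condition $T_2\cdot\re w=T_1\cdot\im w$, so $M$ exists. Each higher homogeneous term $\Phi_j$ satisfies an equation $T\cdot\nabla\Phi_j=$ a known polynomial, which is solvable because $T\neq0$.

In the same way we solve the transport equations
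\[
2A\nabla\Phi\cdot\nabla b_l+(L\Phi)b_l=-Lb_{l-1},\qquad b_{-1}=0,
\]
with $b_l(z)=0$ for $l\ge1$. For $v_0$ we take $b_0(z)=1$. For $v_i$ with $i\ge1$ we take $b_0(z)=0$, and we let $\re\nabla b_0(z)$ be the $i$-th basis vector. The constraint $T\cdot\nabla b_0(z)=0$ can be met by the choice of the imaginary part, since $T_1$ and $T_2$ are independent.

Truncate these series at degree $J$. Let $v_i$ be the real part of $e^{k\Phi}\sum_{l\le J}k^{-l}b_l$, multiplied by a cut-off at distance $k^{-2/5}$ from $z$. For $k$ large depending on $J$, we have $\re\Phi\le\Psi-\frac14c_0|\cdot-z|^2$ on the support. The cut-off then causes errors $O(e^{-ck^{1/5}})e^{k\Psi}$. The truncation causes errors $O(k^{3+|\gamma|-2J/5})e^{k\Psi}$ in $\partial^\gamma Lv_i$. The matrix of $1$-jets is block triangular, with determinant $1+O(1/k)$.

So for each $N$ there are $J_N$ and $k_N$ such that, when $k\ge k_N$, the asserted bounds hold with constant $1$ for this $N$ and all $|\gamma|\le N$. We may assume that $k_N$ increases to infinity, and we use $J=J_N$ for $k_N\le k<k_{N+1}$.
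\end{proof}

\subsection{A homogeneous admissible weight}
Let $L$ be a Grushin-type operator which is not isotropic at the origin. Then $n\ge2$. We use linear changes of variables and, if all $B_j$ are closed, the substitution $y\mapsto y-P(x)$. These have constant Jacobian, so they preserve the form of $L$. With $B=B_1$ and $\fq(x)=\fq(x;(1,0,\dots,0))$ in \eqref{tan}, we arrive at one of two cases:
\begin{itemize}
\item[(a)] ${\rm d}B\ne0$;
\item[(b)] $B=0$, and $\fq$ is not constant on $\mathbb S^{n-1}$.
\end{itemize}
Put $\varrho=(|x|^{2\beta}+y_1^2)^{1/(2\beta)}$ and $Z=\{\varrho=0\}$. In this subsection admissibility refers to the tangent symbol. All weights depend only on $(x,y_1)$. We write $y$ for $y_1$, and put $s=y/|x|^\beta$.

\begin{lemma}\label{outer}
For every $S>0$ there is a smooth $\delta_\lambda$-invariant function $f$ on $\{x\ne0\}$ such that $|f|\le1$ and $\log|x|+f$ is admissible at every point of $\{|s|\le S\}$.
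\end{lemma}
\begin{proof}
By homogeneity we may work at $|x|=1$. We take $\eta_2=\dots=\eta_m=0$ and write $\eta$ for $\eta_1$. The letter $e$ denotes a unit vector orthogonal to $x$.

(I) \emph{An expansion of $\mathcal F$.} Suppose that $B\eta$ vanishes identically. Let $\re\eta=f_y$, and assume that $\epsilon_*=|\nabla_xf|+|\eta|^2$ is small. There is $\xi=x+ie+O(\epsilon_*)$ with $\re\xi=x+\nabla_xf$ and $\xi\cdot\xi=-\fq\eta^2$. The Hessian of $\log|x|$ contributes to $\mathcal F$ the term
\[
|\xi|^2-2|x\cdot\xi|^2=\fq\re\eta^2+2|\re\xi|^2-2|x\cdot\xi|^2=\fq\re\eta^2+O(\epsilon_*^2).
\]
If $B=0$, then $T$ has components $(\xi,\fq\eta)$ in the variables $(x,y)$. Using $x\cdot\nabla\fq=2\alpha\fq$, we obtain
\begin{equation}\label{F}
\begin{split}
\mathcal F={}&f_{xx}(x,x)+f_{xx}(e,e)+2\fq\re\big(\bar\eta\,(x+ie)\cdot\nabla_xf_y\big)+\fq^2|\eta|^2f_{yy}\\
&+\beta\fq\re\eta^2+\tfrac12\partial_e\fq\,\im\eta^2+O\big(\epsilon_*(\epsilon_*+|f_{xx}|+|\eta||\nabla_xf_y|)\big).
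\end{split}
\end{equation}
The same formula holds for any $B$ if $\eta=0$ and $f$ is independent of $y$.

In case (a), let $K\subset\mathbb S^{n-1}$ be the set where the contraction $\iota_x{\rm d}B$ vanishes. It is not the whole sphere, because ${\rm d}\,\iota_x{\rm d}B=\beta\,{\rm d}B$ by Cartan's formula. In case (b), let $K$ be the critical set of $\fq|_{\mathbb S^{n-1}}$, which is also a proper closed subset. In both cases, solving a Poisson equation gives a smooth function $\chi$ on the sphere whose spherical Laplacian equals $1$ on an open neighbourhood $K'$ of $K$. Extend $\chi$ homogeneously of degree $0$. At each point of $K'$ there is $e$ with $\chi''(e,e)\ge1/(n-1)$.

(II) \emph{Case} (a). Take $f=\ve\chi$. On $K'$, formula \eqref{F} with $\eta=0$ gives $\mathcal F=\ve\chi''(e,e)+O(\ve^2)>0$ for small $\ve>0$. Off $K'$ it suffices, by stability and compactness, to show that $\log|x|$ is admissible. Let $\nu$ be real and small, and take
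\[
\eta=i\nu,\qquad \xi+B\eta=x+i(1-\fq\nu^2)^{1/2}e .
\]
The $x$-component of $T$ is $\xi+B\eta$, and substitution gives $\mathcal F=-\nu\,{\rm d}B(x,e)+O(\nu^2)$. This is positive for suitable $e$ and $\nu$.

(III) \emph{Case} (b). Take
\[
f=\tfrac12Ms^2,\qquad M=M_0\,e^{\ve\chi(x)}\big(1+s^2/s_0^2\big)^{-\delta/2}.
\]
The constants $\ve,M_0,\delta,s_0$ will be chosen in this order. For $s\ne0$ put $\eta=f_y+iMs\upsilon$, with $\upsilon$ real and bounded. Then $f_y=Ms(1+O(\delta))$ and $\epsilon_*=O(Ms^2)$. Derivatives falling on the last factor of $M$ produce relative errors $O(\delta)$, uniformly in $s_0$. So \eqref{F} gives
\begin{equation}\label{FQ}
\mathcal F=Ms^2\big(\mathcal Q+O(\delta)+O(Ms^2)\big),
\end{equation}
where
\begin{align*}
\mathcal Q={}&(\fq M-\beta)(\fq M-2\beta)+\fq M(\fq M-\beta)\upsilon^2+M\upsilon\,(\partial_e\fq+2\ve\fq\,\partial_e\chi)\\
&+\tfrac12\big(\ve\chi''(e,e)+\ve^2(\partial_e\chi)^2\big).
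\end{align*}

We claim that for small $\ve>0$, every $x\in\mathbb S^{n-1}$ and every $M\ge0$, some pair $(e,\upsilon)$ makes $\mathcal Q$ positive. There are three possibilities.
\begin{itemize}
\item If $\fq M>\beta$, take $\upsilon$ large.
\item If $\fq M\le\beta$ and $x\in K'$, take $\upsilon=0$ and $\chi''(e,e)>0$.
\item The remaining pairs $(x,M)$ form a compact set, so it suffices to treat $\ve=0$. Take $\upsilon=0$ if $\fq M<\beta$. If $\fq M=\beta$, take $\upsilon=1$ and $\partial_e\fq>0$, which is possible because $x\notin K$.
\end{itemize}

Fix such an $\ve$, and then fix $M_0$ so that $M_0\fq e^{\ve\chi}>\beta$ on the sphere. Now $M$ is bounded. By compactness we can achieve $\mathcal Q\ge c>0$ with $\upsilon$ bounded, uniformly in $\delta$ and $s_0$. Choose $\delta$ small. For $|s|\le S$ we have $Ms^2\le Cs_0^\delta S^{2-\delta}$. Thus for small $s_0$ we have $|f|\le1$ there, and \eqref{FQ} is positive for $0<|s|\le S$.

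At $s=0$ take $\eta=i\nu$ with $\nu\neq0$ small. Then \eqref{F} gives $\mathcal F=\fq(\fq M-\beta)\nu^2+O(\nu^4)$, which is positive by the choice of $M_0$.
\end{proof}

\begin{theorem}\label{weight}
There is a locally Lipschitz function $\varphi$ on $\R^d\setminus Z$, depending only on $(x,y_1)$, such that $\varphi\circ\delta_\lambda=\varphi+\log\lambda$ and the following holds. For every $z$ with $\varrho(z)=1$ there is a smooth function $\varphi_z\le\varphi$ on a ball about $z$, with $\varphi_z(z)=\varphi(z)$, which is admissible at $z$. The radius of the ball, the bounds for $\varphi_z$ and the admissibility are uniform in $z$.
\end{theorem}
\begin{proof}
For small $\ve_1>0$ let $X=x/(\ve_1|y|^{1/\beta})$. For $\omega\in\mathbb S^{n-1}$ put
\[
\varphi^\omega=\log(\ve_1|y|^{1/\beta})+|X|^2+\omega\cdot X-4,\qquad \varphi_{\rm in}=\max_\omega\varphi^\omega .
\]
We claim that $\varphi^\omega$ is admissible at the points where $\omega\cdot X=|X|\le1$. We may assume that $|y|=1$. In the variables $(x/\ve_1,y)$ the weight is independent of $\ve_1$, up to a constant, and $\ve_1^2$ times the symbol tends to $|\xi|^2$ in $C^1$. For this limit symbol take $\im\eta=0$ and $\xi=2X+\omega+ie$, where $e\perp\omega$ and $|e|=|2X+\omega|\ge1$. Then $\mathcal F=2|\xi|^2\ge4$. The claim follows for small $\ve_1$ by stability. Note that it includes the points with $x=0$.

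Fix $\ve_1$. Let $\varphi_{\rm out}=\log|x|+f$ be given by Lemma \ref{outer} with $S=(\ve_1e^{-6})^{-\beta}$. Since $|f|\le1$, we have $\varphi_{\rm out}>\varphi_{\rm in}$ on $\{|X|=1\}$ and $\varphi_{\rm out}<\varphi_{\rm in}$ on $\{|X|=e^{-6}\}$. Define $\varphi=\varphi_{\rm in}$ for $|X|\le e^{-6}$, $\varphi=\varphi_{\rm out}$ for $|X|\ge1$ or $y=0$, and $\varphi=\max\{\varphi_{\rm in},\varphi_{\rm out}\}$ in between. For $\varphi_z$ take $\varphi_{\rm out}$ or a $\varphi^\omega$ which equals $\varphi$ at $z$. Uniformity follows by compactness.
\end{proof}

\section{The strong unique continuation property}\label{s5}

\subsection{Uniqueness}

\begin{theorem}\label{pos}
Let $\alpha>0$ be real and $n,m\ge1$. Let $L$ be as in \eqref{H}, and let $p,q$ satisfy \eqref{pq}. If a solution $u$ of \eqref{ineq} vanishes to infinite order at the origin, then $u=0$ near the origin.
\end{theorem}
\begin{proof}
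Let $\varphi$ be the weight of Theorem \ref{carl} with $\delta=\theta/7$ and $\ve=\theta/5$. Put $\lambda_j=2^{-j/\beta}$, $u_j=u\circ\delta_{\lambda_j}$ and $\tau_j=2^{j\delta}\tau$, so that $\tau\varphi\circ\delta_{\lambda_j}=\tau_j\varphi$. Define
\[
E_j=\int_{2/3<R<3/2}\frac{e_{\tau_j}(e^{\tau_j\varphi}u_j)}{1+\tau_jr}\,{\rm d}z .
\]
By Lemma \ref{decay}, $\sum_jE_j<\infty$ for every $\tau$.

By \eqref{small}, Theorem \ref{carl} applies to the rescaled operator $L_j$ for all $j\ge j_0$. Apply it to $\chi u_j$, where $\chi(R)$ equals $1$ on $[2/3,3/2]$ and is supported in $(1/2,2)$. Write $E_j'=E_{j-1}+E_j+E_{j+1}$. Lemma \ref{form} gives
\[
\|e^{\tau_j\varphi}\chi L_ju_j\|_{\tau_j,*}^2\le C\tau_j^{-2\theta}E_j' .
\]
The commutator is $[L_j,\chi]u_j=\na\cdot(u_ja_{\lambda_j}\na\chi)+a_{\lambda_j}\na\chi\cdot\na u_j$, and $|\na\chi|\le C|x|^\alpha$. Hence
\[
\|e^{\tau_j\varphi}[L_j,\chi]u_j\|^2_{\tau_j,*}\le C\tau_j^{-2}\int_{1/2<R<2}e_{\tau_j}(e^{\tau_j\varphi}u_j)\,{\rm d}z\le C\tau_j^{-1}E_j' .
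\]
It follows that $E_j\le C\tau_j^{4\ve-2\theta}E_j'\le E_j'/6$ for $j\ge j_0$ and $\tau$ large. Summing over $j$ gives $\sum_{j\ge j_0}E_j\le E_{j_0-1}$.

Let $\varphi_*$ be the supremum of $\varphi$ on the annulus $\{2/3<2^{j_0-1}R<3/2\}$. Then $E_{j_0-1}\le C\tau^2e^{2\tau\varphi_*}$. Letting $\tau\to\infty$, we find that $u=0$ on $\{\varphi>\varphi_*\}$, which is a neighbourhood of the origin.
\end{proof}

\begin{remark}
The function $u=\exp(-\log^2R)$ solves $\Delta_\alpha u=Vu$ with $|V|\le CR^{-2/\beta}\log^2R$ near the origin. This $V$ belongs to $L^p_{\rm loc}$ for all $p<Q/2$. So \eqref{pq} is sharp in $p$, up to the endpoint, whenever $Q/2\ge2d/3$, that is, when $(3\alpha-1)m\ge n$.
\end{remark}

\subsection{Non-uniqueness}

\begin{theorem}\label{neg}
Let $L$ be a Grushin-type operator which is not isotropic at $z_0\in\Sigma$. Then there are real $C^\infty$ functions $u$ and $V$ near $z_0$, both vanishing to infinite order at $z_0$, such that $Lu=Vu$ and $u$ vanishes identically on no open set.
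\end{theorem}
\begin{proof}
We take $z_0=0$ and use the coordinates of Section \ref{s4}. We work in a small neighbourhood $U_0$ of the origin, which may shrink.

Let $\varphi$ be as in Theorem \ref{weight}, and put $\Psi=-e^{-\kappa\varphi}\simeq-\varrho^{-\kappa}$, where $0<\kappa<1$. Up to a positive factor, $-e^{-\kappa\varphi_z}$ has at $z$ the gradient $\nabla\varphi_z$ and the Hessian $\varphi_z''-\kappa\nabla\varphi_z\otimes\nabla\varphi_z$. So it is uniformly admissible if $\kappa$ is fixed small. On a Euclidean ball of radius $\varrho^{\beta+1}$, the functions $\varrho$ and $e^\Psi$ vary by bounded factors.

Call a smooth function on $U_0\setminus Z$ \emph{tempered} if each of its derivatives is $O(\varrho^{-N}e^\Psi)$ for some $N$. Call it \emph{negligible} if each of its derivatives is $O(\varrho^Ne^\Psi)$ for every $N$. Both kinds of functions extend smoothly to $U_0$ and vanish to infinite order on $Z$.

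(I) \emph{Packets at every point.} Let $z\in U_0\setminus Z$ and $\lambda=\varrho(z)$. Rescale by $\delta_\lambda$ about the point $(0,0,y_2,\dots,y_m)\in Z$ determined by $z$. The weight becomes $k\Psi$ with $k=\lambda^{-\kappa}$. By \eqref{resc}, the rescaled symbols are bounded in $C^\infty$ and are close in $C^1$ to the tangent symbol at the origin. Thus Lemma \ref{packet} applies uniformly to $-e^{-\kappa\varphi_z}$, which lies below $\Psi$ and agrees with it at the rescaled point.

Scaling back, we obtain functions $v_{z,0},\dots,v_{z,d}$ supported where $\varrho\simeq\varrho(z)$. They are tempered, and the $Lv_{z,i}$ are negligible, uniformly in $z$. The vectors $e^{-\Psi}(v_{z,i},\nabla v_{z,i})$ have determinant at least $1/2$ in modulus at $z$. Hence the determinant is at least $1/4$ in modulus on $B(z,\varrho(z)^{N_0})$, for a fixed large $N_0$.

(II) \emph{A random sum.} Cover $U_0\setminus Z$ by such balls, with centres $z_\nu$, using $O(\lambda^{-N})$ centres in each shell $\{\varrho\simeq\lambda\}$ for a fixed $N$. Let
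\[
u_0=\sum_{\nu,i}c_{\nu,i}\,v_{z_\nu,i},\qquad J=e^{-\Psi}(u_0,\nabla u_0),
\]
where the $c_{\nu,i}$ are independent and uniformly distributed in $[-1,1]$. For every choice of the coefficients, $u_0$ is tempered, $Lu_0$ is negligible, and $|\nabla J|\le C\varrho^{-N_1}$ for some $N_1\geq\beta+1$.

Fix a point $z$ and a ball of the cover containing it. Condition on the coefficients attached to all other balls. The random vector $J(z)\in\R^{d+1}$ then has a density bounded by a constant. So $\mathbb E|J(z)|^{-d-1/2}\le C$, and we can choose the coefficients so that
\[
\int_{U_0}|J|^{-d-1/2}\,{\rm d}z<\infty .
\]
In particular $J$ has no zeros off $Z$, since it is locally Lipschitz there. If $|J(z)|=\epsilon\le1$, then $|J|\le C\epsilon$ on $B(z,\epsilon\varrho(z)^{N_1})$. This ball contributes at least $c\,\epsilon^{-1/2}\varrho(z)^{dN_1}$ to the integral. After shrinking $U_0$ we therefore have
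\begin{equation}\label{trans}
|u_0|+|\nabla u_0|\ge c\,\varrho^{2dN_1}e^\Psi .
\end{equation}

(III) \emph{Making the error vanish to infinite order on $\Sigma$.} Let $w_j(x,y)$ be a homogeneous polynomial of degree $j$ in $x$, with coefficients smooth in $y$. Then
\[
Lw_j={\rm tr}\big(A_{11}(0,y)\nabla_x^2w_j\big)+O(|x|^{j-1}).
\]
The leading operator maps onto the homogeneous polynomials of degree $j-2$, with a right inverse that is smooth in $y$. So we can solve $L(u_0+\sum_{j\ge2}w_j)=0$ as a formal series in $x$ along $\Sigma\setminus Z$. The coefficients of $w_j$ are finite combinations, with smooth coefficients, of derivatives of $Lu_0$ on $\Sigma$.

Let $\chi$ be a cut-off equal to $1$ near $0\in\R^n$, and put
\[
w=\sum_{j\ge2}\chi\big(x/(\epsilon_jy_1^2)\big)\,w_j .
\]
Each term is negligible, because $e^{\Psi(x,y)}\simeq e^{\Psi(0,y)}$ on its support. As in Borel's lemma, if $\epsilon_j$ is small, the derivatives of order less than $j$ of the $j$-th term are at most $2^{-j}\varrho^je^\Psi$. Then $w$ is negligible. So $u_1=u_0+w$ is tempered and satisfies \eqref{trans} on a smaller $U_0$. The error $F=Lu_1$ is negligible and vanishes to infinite order on $\Sigma$. Taylor's formula in $x$, used where $|x|\le\varrho^{\beta+1}$, shows that
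\[
|\partial^\gamma F|\le C_{\gamma,N}|x|^N\varrho^Ne^\Psi\qquad\text{for all }\gamma,N .
\]

(IV) \emph{An exact solution.} Write $\Gamma(v,v')=A\nabla v\cdot\nabla v'$. By \eqref{trans},
\[
\Gamma(u_1,u_1)+u_1^2\ge c\,|x|^{2\alpha}\varrho^{4dN_1}e^{2\Psi}.
\]
Therefore the function
\[
G=-\frac{F}{2\big(\Gamma(u_1,u_1)+u_1^2\big)}
\]
extends smoothly across $\Sigma\setminus Z$, and all its derivatives are $O(\varrho^Ne^{-\Psi})$ for every $N$. Put $u=u_1(1+u_1G)$. Since $F+2G\,\Gamma(u_1,u_1)=-2Gu_1^2$, we find that $Lu=Vu$ with
\[
V=\frac{2GF-2Gu_1+4\Gamma(u_1,G)+u_1LG}{1+u_1G}.
\]
All derivatives of $u_1G$ and of the numerator are $O(\varrho^N)$ for every $N$. So, on a smaller $U_0$, both $u$ and $V$ extend smoothly and vanish to infinite order on $Z$. Off $Z$, the zero set of $u$ is that of $u_1$, which is a smooth hypersurface by \eqref{trans}.
\end{proof}

\subsection{The characterization}

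\begin{theorem}\label{main}
Let $L$ be a Grushin-type operator on an open set $U\subset\R^{n+m}$, with $\alpha\in\mathbb N$ and $n,m\ge1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $L$ is isotropic at every point of $\Sigma\cap U$.
\item[(ii)] On every connected open set $U'\subset U$, a solution of \eqref{ineq}, with $p,q$ as in \eqref{pq}, which vanishes to infinite order at a point vanishes identically.
\item[(iii)] On every connected open set $U'\subset U$, a smooth solution of $Lu=Vu$, with $V\in C^\infty(U')$ real, which vanishes to infinite order at a point vanishes identically.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{neg}. Assume (i), and let $u$ be as in (ii).

Off $\Sigma$ we use the elliptic theorem of \cite{KT}. It gives strong unique continuation for Lipschitz coefficients, $V\in L^{d/2}_{\rm loc}$ and $W\in L^q_{\rm loc}$ with $q>d\ge3$. If $d=2$ we add a dummy variable, which is allowed since $p>Q/2\ge3/2$ and $q>4$. On $\Sigma$ we use Lemma \ref{normal} and Theorem \ref{pos}. In either case $u$ vanishes on an open set, and hence on a component of $U'\setminus\Sigma$. If $n\ge2$, there is only one component.

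If $n=1$, it remains to cross $\Sigma$. Suppose that $u=0$ on one side of $\Sigma$ near $z_0\in\Sigma$, and use the coordinates of Lemma \ref{normal}. By Theorem \ref{pos} it is enough to show that $u$ vanishes to infinite order at $z_0$. If it does not, there is a sequence $\lambda_j\to0$ with
\[
0<\|u\circ\delta_{\lambda_j}\|_{L^2(R<2)}\le C\|u\circ\delta_{\lambda_j}\|_{L^2(R<1)} .
\]
Normalize these functions. By \eqref{small}, Caccioppoli's inequality and the local compactness of $S^1$ in $L^2$, a subsequence converges to a nonzero solution of $\Delta_\alpha v=0$ in $\{R<2\}$ which vanishes on one side of $\Sigma$. The hyperplane $\Sigma$ is non-characteristic, and the coefficients of $\Delta_\alpha$ are polynomials. Holmgren's theorem and analyticity off $\Sigma$ then give $v=0$, a contradiction.
\end{proof}

\section*{Conclusions}
For smooth Grushin-type operators, strong unique continuation under smooth potentials is decided by the tangent operators along $\Sigma$. When $n\ge2$, it holds only under the rigid condition of Definition \ref{iso}. Two questions are not settled here. First, Theorem \ref{neg} needs only one non-isotropic point, while Theorem \ref{pos} uses isotropy on a neighbourhood in $\Sigma$. We do not know what happens at an isotropic point that is a limit of non-isotropic ones. Second, the conditions $p>2d/3$ and $q>2d$ come from the use of $L^2$ estimates in the elliptic region. Removing them for variable coefficients should require dispersive estimates such as those in \cite{KT}.

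\end{document}
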